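\documentclass{amsart}
\usepackage{amsmath,amssymb}
\title{Binary finite groups of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\begin{document}

\begin{abstract}
We prove that a group is locally finite if its two-generator subgroups are finite and its abelian subgroups have finite rank.
\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{binary finite} if any two of its elements generate a finite subgroup. It has \emph{finite rank} if, for some $r$, each of its finitely generated subgroups can be generated by $r$ elements. Neither property forces a periodic group to be locally finite, as the examples of Golod \cite{Golod} and Ol'shanskii \cite{Olshanskii} show. We prove that the two together do.

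\begin{theorem}\label{th:main}
Let $G$ be a binary finite group in which every abelian subgroup has finite rank. Then
\begin{itemize}
\item[{\rm (a)}] $G$ is locally finite;
\item[{\rm (b)}] $G$ has finite rank;
\item[{\rm (c)}] $G$ has a locally solvable normal subgroup of finite index.
\end{itemize}
\end{theorem}

The new assertion is (a); for locally finite groups, (b) and (c) are due to Shunkov \cite{Shunkov71}. Local finiteness was known for binary finite groups with the minimal condition on abelian subgroups \cite{SuchkovaShunkov}. It was also known for periodic groups of finite rank that are binary solvable (Sedova \cite{Sedova}) or locally graded (N.~S.~Chernikov \cite{Chernikov}). The main difficulty in our setting is that the two-generator subgroups might involve infinitely many different simple groups.

Theorem~\ref{th:main} settles the binary finite case of Shunkov's Problem 6.59 in the Kourovka Notebook \cite{Kourovka}. It does not settle that problem in full. The problem concerns the wider class of periodic \emph{conjugacy biprimitively finite} groups of finite rank, where only pairs of conjugate elements of prime order, in the groups $N_G(F)/F$ with $F$ finite, are required to generate finite subgroups.

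The proof also gives a result for groups with the minimal condition on centralizers (Corollary~\ref{cor:mc}). It depends on the Classification of Finite Simple Groups.

\section{Proof of Theorem \ref{th:main}}

For a periodic group $G$ and a prime $p$, we write $O_p(G)$ for the largest normal $p$-subgroup of $G$ and $O_{p'}(G)$ for the largest normal subgroup without elements of order $p$. We put $O(G)=O_{2'}(G)$. A \emph{Sylow $p$-subgroup} is a maximal $p$-subgroup. We use without comment the Odd Order Theorem and the fact that local finiteness is preserved by extensions.

\subsection{Locally finite subgroups}

In a binary finite group, any two locally cyclic subgroups generate a locally finite subgroup. This observation will give us access to the following results.

\begin{fact}[Shunkov \cite{Shunkov71}]\label{fact:rank}
A locally finite group whose abelian subgroups have finite rank has finite rank and contains a locally solvable normal subgroup of finite index.
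\end{fact}

\begin{fact}[Belyaev \cite{Belyaev}; Kargapolov, see {\cite[Chapter 3]{KW}}]\label{fact:belyaev}
Let $H$ be a locally finite group whose $p$-subgroups are Chernikov for every prime $p$. Then $H$ has a locally solvable normal subgroup of finite index. The quasicyclic subgroups of $H$ generate an abelian subgroup $D$, and all $p$-subgroups of $H/D$ are finite.
\end{fact}

Here a \emph{Chernikov} group is a finite extension of a direct product of finitely many quasicyclic groups. We also need two criteria for local finiteness.

\begin{fact}[Suchkova and Shunkov \cite{SuchkovaShunkov}]\label{fact:min}
A binary finite group with the minimal condition on abelian subgroups is Chernikov. In particular, a binary finite group is finite if all its abelian subgroups are finite.
\end{fact}

\begin{fact}[Shunkov \cite{Shunkov72}]\label{fact:involution}
A periodic group containing an involution with finite centralizer is locally finite.
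\end{fact}

Say that a group has \emph{finite height} if it has a finite series of normal subgroups with locally nilpotent factors. We shall prove the following more general statement.

\begin{theorem}\label{th:general}
Let $G$ be a binary finite group without infinite elementary abelian subgroups, and assume that
\begin{itemize}
\item[$(*)$] every locally solvable subgroup of $G$ has finite height.
\end{itemize}
Then $G$ is locally finite.
\end{theorem}

To deduce Theorem~\ref{th:main}, let $G$ be as in that theorem and let $H\le G$ be locally solvable. Then $H$ is locally finite, so it has finite rank $r$ by Fact~\ref{fact:rank}. By Zassenhaus's theorem, solvable linear groups of degree at most $r$ have derived length at most some $z=z(r)$. Hence for every finite $F\le H$ the derived subgroup $F^{(z)}$ centralizes all chief factors of $F$, and so is nilpotent. Thus $H^{(z)}$ is locally nilpotent and $(*)$ holds. Theorem~\ref{th:general} now gives (a), and Fact~\ref{fact:rank} gives (b) and (c).

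Periodic locally solvable groups with the minimal condition on centralizers are solvable (Bryant and Hartley \cite{BryantHartley}). So Theorem~\ref{th:general} has a second consequence.

\begin{corollary}\label{cor:mc}
A binary finite group with the minimal condition on centralizers and without infinite elementary abelian subgroups is locally finite.
\end{corollary}

The rest of the paper proves Theorem~\ref{th:general}. Note that, among periodic groups, $(*)$ passes to subgroups and to factor groups by locally solvable normal subgroups.

\subsection{Removing quasicyclic subgroups}\label{sec:quasicyclic}

We call a group \emph{narrow} if it is binary finite and, for every prime $p$, all its $p$-subgroups are finite.

Let $G$ be as in Theorem~\ref{th:general}. Its abelian $p$-subgroups have finite socles and therefore satisfy the minimal condition. By Fact~\ref{fact:min}, all $p$-subgroups of $G$ are Chernikov. Any two quasicyclic subgroups of $G$ generate a locally finite group, so they commute by Fact~\ref{fact:belyaev}. Hence the quasicyclic subgroups generate an abelian normal subgroup $D$ of $G$.

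If $A/D$ is an abelian $p$-subgroup of $G/D$, then $A$ is locally finite, and $A/D$ is finite by Fact~\ref{fact:belyaev}. So $G/D$ is narrow by Fact~\ref{fact:min}. It therefore suffices to prove Theorem~\ref{th:general} for narrow groups.

\subsection{Sylow theory}

The next two lemmas carry standard arguments for finite groups over to narrow groups. Sylow theorems of this kind go back to Shunkov.

\begin{lemma}\label{lm:sylow}
Let $G$ be narrow and let $P$ be a Sylow $p$-subgroup of $G$.
\begin{itemize}
\item[{\rm (a)}] Every Sylow $p$-subgroup of $G$ is conjugate to $P$.
\item[{\rm (b)}] If $N\unlhd G$, then $G/N$ is narrow and $PN/N$ is a Sylow $p$-subgroup of $G/N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose not, and choose a Sylow $p$-subgroup $Q$, not conjugate to $P$, for which $I=P\cap Q$ has the largest possible order. Then $I$ is a proper subgroup of both $P$ and $Q$. Take $a\in N_P(I)\smallsetminus I$ and $b\in N_Q(I)\smallsetminus I$.

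The group $F=I\langle a,b\rangle$ is finite. So for some $f\in F$ the subgroups $I\langle a\rangle$ and $(I\langle b\rangle)^f$ lie in one Sylow $p$-subgroup of $F$, and hence in one Sylow $p$-subgroup $R$ of $G$. As $|P\cap R|>|I|$, we have $R=P^h$ for some $h\in G$. But then
\[
|P\cap Q^{fh^{-1}}|=|R\cap Q^f|>|I|,
\]
contrary to the choice of $Q$.

(b) Let $H/N$ be a finite $p$-subgroup of $G/N$ and let $Q$ be a Sylow $p$-subgroup of $H$. Every element of $H/N$ is the image of a $p$-element of $H$. By (a), applied to $H$, the finite group $H/N$ is the union of the conjugates of $QN/N$, and so $H=QN$. Since $Q$ is conjugate to a subgroup of $P$, we get $|H/N|\le |PN/N|$.

It follows that the abelian $p$-subgroups of $G/N$ are finite. By Fact~\ref{fact:min} all its $p$-subgroups are finite, and $PN/N$ has the largest order among them. As $p$ was arbitrary, $G/N$ is narrow.
\end{proof}

\begin{lemma}\label{lm:complements}
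Let $\pi$ be a set of primes, $H$ a narrow group and $N$ a normal $\pi'$-subgroup such that $H/N$ is a finite solvable $\pi$-group. Then $N$ has a complement in $H$, and any two complements are conjugate.
\end{lemma}

\begin{proof}
The complements are exactly the subgroups of order $|H/N|$. We use induction on this order, and may assume $H\ne N$. Let $M/N$ be a minimal normal subgroup of $H/N$; it is a $p$-group for some $p\in\pi$. Let $P$ be a Sylow $p$-subgroup of $M$. By Lemma~\ref{lm:sylow} we have $M=N\rtimes P$, and the Frattini Argument gives $H=NH_1$ with $H_1=N_H(P)$.

The narrow group $H_1/P$ has the normal $\pi'$-subgroup $(N\cap H_1)P/P$, with factor group isomorphic to $H/M$. By induction this subgroup has a complement $A/P$. Then $|A|=|H/N|$, so $A$ is a complement to $N$.

If $B$ is another complement, then $B\cap M$ is a Sylow $p$-subgroup of $M$. After conjugating $B$ we have $B\cap M=P$, and so $B\le H_1$. By induction $B/P$ is conjugate to $A/P$.
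\end{proof}

\subsection{Normal $p'$-subgroups}

In a binary finite group, membership of $O_{p'}(G)$ can be tested in two-generator subgroups. This is in the spirit of Sozutov's extension of the Baer--Suzuki theorem \cite{Sozutov}.

\begin{lemma}\label{lm:radical}
Let $G$ be binary finite and $x\in G$. If $x\in O_{p'}(\langle x,g\rangle)$ for all $g\in G$, then $x\in O_{p'}(G)$.
\end{lemma}

\begin{proof}
Every conjugate $y$ of $x$ has the same property. If $g$ is a $p'$-element, then so is $yg$, because $yg$ and $g$ are congruent modulo $O_{p'}(\langle y,g\rangle)$. By induction on length, every product of conjugates of $x$ is a $p'$-element. As $G$ is periodic, these products form a normal subgroup.
\end{proof}

\begin{lemma}\label{lm:component}
Let $F$ be a finite group with $O_{p'}(F)=1$ whose Sylow $p$-subgroups have order at most $n$. If a prime $s>n$ divides $|F|$, then $F$ has a component $K$ with $|K/Z(K)|>s$.
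\end{lemma}

\begin{proof}
Let $K_1,\dots,K_k$ be the components of $F$, so that $F^*(F)=O_p(F)K_1\cdots K_k$. No $K_i$ is a $p'$-group, so $p$ divides each $|K_i/Z(K_i)|$. Hence $p^k\le n$, and in particular $k<s$.

An element $x$ of order $s$ therefore normalizes every $K_i$. It centralizes $O_p(F)$, since $|O_p(F)|<s$. However, $C_F(F^*(F))\le O_p(F)$ does not contain $x$. So $x$ acts non-trivially on some $K_i$ and, as $K_i$ is perfect, on $K_i/Z(K_i)$. This forces $|K_i/Z(K_i)|>s$.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $G$ be narrow. Assume that all non-abelian simple sections of finite subgroups of $G$ have order at most $m$. Then $O_{p'}(G)$ has finite index in $G$ for every prime $p$.
\end{proposition}

\begin{proof}
Let $n$ be the order of a Sylow $p$-subgroup of $G$, and let $s>\max(m,n)$ be a prime. By Lemma~\ref{lm:component}, $s$ does not divide $|F/O_{p'}(F)|$ for any finite $F\le G$. By Lemma~\ref{lm:radical}, all $s$-elements of $G$ lie in $O_{p'}(G)$.

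So only finitely many primes divide the orders of elements of the narrow group $G/O_{p'}(G)$. Its abelian subgroups are therefore finite, and it is finite by Fact~\ref{fact:min}.
\end{proof}

The proposition applies to narrow groups without involutions and, by Fact~\ref{fact:belyaev}, to locally finite narrow groups.

\subsection{Groups without involutions}

\begin{proposition}\label{prop:odd}
A narrow group $G$ which satisfies $(*)$ and has no involutions is locally finite.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded}, each $O_{p'}(G)$ has finite index. These subgroups intersect trivially, so $G$ is residually finite. All finite subgroups and finite factor groups of $G$ have odd order and are solvable.

We first bound the Fitting heights of the finite factor groups. Let $\pi$ be a finite set of primes. By a \emph{Hall $\pi$-subgroup} of $G$ we mean a finite $\pi$-subgroup containing a Sylow $p$-subgroup of $G$ for each $p\in\pi$. Put $N=\bigcap_{p\in\pi}O_{p'}(G)$. By Lemma~\ref{lm:sylow}, the Hall $\pi$-subgroups of $G$ are exactly the complements to $N$ in the preimages of the Hall $\pi$-subgroups of the finite solvable group $G/N$. By Hall's theorem and Lemma~\ref{lm:complements}, they exist and are conjugate.

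Let $\pi_i$ consist of the first $i$ primes. Every Hall $\pi_{i+1}$-subgroup of $G$ contains a Hall $\pi_i$-subgroup of $G$. By conjugacy, we can choose Hall $\pi_i$-subgroups $A_i$ with
\[
A_1\le A_2\le A_3\le\cdots.
\]
Their union $A$ is locally solvable, so it has finite height by $(*)$. It contains a Sylow $p$-subgroup of $G$ for every $p$, so it maps onto every finite factor group of $G$. This gives the required bound.

It remains to show, by induction on $h$, that a narrow group $G$ is locally finite if it is residually a finite solvable group of Fitting height at most $h$. For $h=0$ the group is trivial. For $h\ge 1$, let $R$ be the intersection of the kernels of all homomorphisms from $G$ onto finite solvable groups of Fitting height at most $h-1$. Then $G/R$ is locally finite by induction.

In a finite factor group of $G$ of Fitting height at most $h$, the image of $R$ lies in the Fitting subgroup. So $R$ is residually nilpotent. Being periodic, it is the direct product of its Sylow subgroups, and these are finite. Hence $R$ and $G$ are locally finite.
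\end{proof}

\subsection{A minimal counterexample}

Suppose that Theorem~\ref{th:general} is false. By Section~\ref{sec:quasicyclic}, some narrow group $G$ satisfies $(*)$ and is not locally finite. Choose $G$ so that the order $n$ of its Sylow $2$-subgroups is as small as possible.

By Proposition~\ref{prop:odd}, $O(G)$ is locally finite and hence locally solvable. So $G/O(G)$ is a counterexample with the same $n$, and we may assume that
\[
O(G)=1.
\]
In particular, $G$ contains involutions.

\begin{lemma}\label{lm:centralizer}
Let $t\in G$ be an involution and $C=C_G(t)$. Then $C$ is locally finite, and $O_p(C)\ne 1$ for infinitely many primes $p$.
\end{lemma}

\begin{proof}
The group $C/\langle t\rangle$ is narrow, satisfies $(*)$, and has Sylow $2$-subgroups of order less than $n$. So it is locally finite, and so is $C$. By Fact~\ref{fact:involution}, $C$ is infinite.

Given $k\ge 2$, put $M=\bigcap_{s\le k}O_{s'}(C)$, where $s$ runs over primes. By Proposition~\ref{prop:bounded}, $M$ has finite index in $C$, so $M\neq 1$. It is locally finite without involutions, hence locally solvable. By $(*)$ it has a non-trivial locally nilpotent normal subgroup. Thus $1\ne O_p(M)\le O_p(C)$ for some prime $p$, and necessarily $p>k$.
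\end{proof}

By Lemma~\ref{lm:sylow}, $G$ has finitely many conjugacy classes of involutions. Hence, by Fact~\ref{fact:belyaev}, there is a number $m$ such that all non-abelian simple sections of finite subgroups of centralizers of involutions in $G$ have order at most $m$.

\subsection{Finite subgroups of the counterexample}

Although $G$ may involve infinitely many finite simple groups, almost all of them belong to a single family.

\begin{lemma}\label{lm:finite}
There is a number $p_0$ with the following property. Let $F\le G$ be finite, put $\overline F=F/O(F)$, and assume that a prime $p>p_0$ divides $|\overline F|$. Then
\[
K\unlhd\overline F\le {\rm Aut}\,K,
\]
where $K\simeq {\rm PSL}_2(q)$ and $q$ is a power of a prime $\ell>11$. Moreover, all involutions of $\overline F$ lie in ${\rm PGL}_2(q)$.
\end{lemma}

\begin{proof}
Every involution $\bar t$ of $\overline F$ is the image of an involution $t$ of $F$. As $|O(F)|$ is odd, $C_{\overline F}(\bar t)$ is the image of $C_F(t)$. Therefore
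\begin{itemize}
\item[$(\dagger)$] no centralizer of an involution in $\overline F$ has a non-abelian simple section of order greater than $m$.
\end{itemize}

Take $p_0\ge\max(m,n)$. By Lemma~\ref{lm:component}, $\overline F$ has a component $K$ with $|K/Z(K)|>p$. By $(\dagger)$, $C_{\overline F}(K)$ has odd order. Any other component would have even order and centralize $K$, so $K$ is the only one. Thus $K$ is normal, and $C_{\overline F}(K)\le O(\overline F)=1$. So $K$ is simple and $\overline F\le{\rm Aut}\,K$.

By the Classification, all but finitely many simple groups with Sylow $2$-subgroups of order at most $n$ are of Lie type in odd characteristic. For a fixed prime $\ell$, the order of a Sylow $\ell$-subgroup of $K$ is at most that of a Sylow $\ell$-subgroup of $G$. This leaves only finitely many possibilities for $K$ of Lie type in characteristic $\ell$. Since $|K|>p_0$, we can enlarge $p_0$ so that $K$ must be of Lie type in characteristic $\ell>\max(m,11)$.

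If $K$ is not of the form ${\rm PSL}_2(q)$, its fundamental subgroups are isomorphic to ${\rm SL}_2(\ell^j)$ for some $j$; see \cite{Aschbacher}. The central involution of such a subgroup violates $(\dagger)$. So $K\simeq{\rm PSL}_2(q)$.

Finally, an involution in ${\rm Aut}\,K\smallsetminus{\rm PGL}_2(q)$ is conjugate to a field automorphism \cite[Proposition 4.9.1]{GLS}. It centralizes a copy of ${\rm PSL}_2(\ell)$ in $K$, so by $(\dagger)$ it does not lie in $\overline F$.
\end{proof}

\subsection{Elements of order $3$}

By Lemma~\ref{lm:radical}, for each $1\neq x\in G$ there is an element $g$ with $x\notin O(\langle x,g\rangle)$. We have no control over $g$. The next lemma will let us replace it by a $3$-element, for which Sylow theory leaves only finitely many choices up to conjugacy. We use Dickson's description of the subgroups of ${\rm PSL}_2(q)$; see \cite[Section II.8]{Huppert}.

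\begin{lemma}\label{lm:psl}
Let $q$ be a power of a prime $\ell>11$ and $K={\rm PSL}_2(q)$. Let $t\in{\rm PGL}_2(q)$ be an involution and let $x\in{\rm Aut}\,K$ have odd prime order. Then $K$ contains an element $b$ of order $3$ such that
\[
b^t=b^{-1}\quad\mbox{and}\quad x\notin O(\langle x,t,b\rangle).
\]
\end{lemma}

\begin{proof}
Let $B$ be the set of elements of order $3$ in $K$ that are inverted by $t$. An element of order $3$ lies in a cyclic maximal torus of ${\rm PGL}_2(q)$, of order $q\pm1$. This torus is not contained in $K$, and its normalizer is dihedral. So the element is inverted both by an involution in $K$ and by an involution outside $K$. These represent the two conjugacy classes of involutions of ${\rm PGL}_2(q)$. Hence $B$ is non-empty.

The group $C_K(t)$ is dihedral of order $q\pm1$, and it is maximal in $K$ because $q>11$. It normalizes $\langle B\rangle$ and does not contain it. So $K=\langle B\rangle C_K(t)$, and simplicity gives $\langle B\rangle=K$. We can therefore choose $b\in B$ with $[x,b]\ne1$.

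Put $J=\langle x,t,b\rangle$ and suppose that $x\in O(J)$. Then $1\neq[x,b]\in O(J)\cap K$. So $K$ contains a non-trivial elementary abelian $s$-subgroup $A$, with $s$ odd, which is normal in $J$. Let $N$ be the normalizer of $A$ in ${\rm PGL}_2(q)$. It contains $\langle t,b\rangle\simeq{\rm Sym}_3$ and is normalized by $x$.

If $s=\ell$, then $N$ lies in a Borel subgroup. This is impossible, because the $\ell'$-subgroups of a Borel subgroup are cyclic. If $s\ne\ell$, then $A$ is cyclic and $N$ is dihedral, so $\langle b\rangle$ is the only subgroup of order $3$ in $N$. Then $x$ normalizes $\langle b\rangle$ and, having odd order, centralizes $b$. This contradicts the choice of $b$.
\end{proof}

We return to our counterexample $G$.

\begin{lemma}\label{lm:orbits}
Let $t\in G$ be an involution. Then $C_G(t)$ has finitely many orbits on the set of $3$-elements of $G$ inverted by $t$.
\end{lemma}

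\begin{proof}
It suffices to show that $G$ has finitely many orbits on pairs $(u,b)$, where $b$ is a $3$-element and $u$ is an involution inverting $b$. By Lemma~\ref{lm:sylow}, there are finitely many choices for $b$ up to conjugacy. For fixed $b$, the same lemma shows that $N_G(\langle b\rangle)$ has finitely many conjugacy classes of involutions. Each of these splits into finitely many orbits under the subgroup $C_G(b)$, which has finite index in $N_G(\langle b\rangle)$.
\end{proof}

\subsection{The final contradiction}

Fix an involution $t\in G$ and put $C=C_G(t)$. By Lemma~\ref{lm:centralizer}, the set $\Pi$ of odd primes $p>p_0$ with $O_p(C)\ne1$ is infinite. For each $p\in\Pi$ choose $x_p\in O_p(C)$ of order $p$.

Since $O(G)=1$, Lemma~\ref{lm:radical} gives $g_p\in G$ with $x_p\notin O(\langle x_p,g_p\rangle)$. The group
\[
F_p=\langle x_pt,\,g_p\rangle
\]
is finite. It contains both $x_p$ and $t$, because they commute and have coprime orders. Also $x_p\notin O(F_p)$. So Lemma~\ref{lm:finite} applies to $\overline F_p=F_p/O(F_p)$, and Lemma~\ref{lm:psl} gives an element $\bar b_p\in\overline F_p$ of order $3$, inverted by $\bar t$, with
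\[
\bar x_p\notin O(\langle\bar x_p,\bar t,\bar b_p\rangle).
\]

Let $h\in F_p$ be a preimage of $\bar b_p$. The product $t^ht$ is inverted by $t$ and has image $\bar b_p^{-2}=\bar b_p$. Its $3$-part $b_p$ is a $3$-element, inverted by $t$, with the same image. It follows that
\[
x_p\notin O(\langle x_p,t,b_p\rangle).
\]

By Lemma~\ref{lm:orbits}, after replacing $\Pi$ by an infinite subset we can find a single element $b$ and elements $c_p\in C$ with $b_p^{c_p}=b$ for all $p\in\Pi$. Put $y_p=x_p^{c_p}$. Then $y_p$ still lies in $O_p(C)$, and
\begin{equation}\label{eq:last}
y_p\notin O(\langle y_p,t,b\rangle)\quad\mbox{for all } p\in\Pi.
\end{equation}

The subgroups $O_p(C)$ commute with each other and with $t$. Hence
\[
T=\langle t,\ y_p : p\in\Pi\rangle
\]
is locally cyclic, and $H=\langle T,b\rangle$ is locally finite. By Proposition~\ref{prop:bounded}, $O(H)$ has finite index in $H$. Choose $p\in\Pi$ not dividing this index. Then
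\[
y_p\in O(H)\cap\langle y_p,t,b\rangle\le O(\langle y_p,t,b\rangle),
\]
contrary to \eqref{eq:last}. This proves Theorem~\ref{th:general}, and with it Theorem~\ref{th:main}.\hfill$\square$

\end{document}
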